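\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\R{{\mathbb R}}
\def\cF{{\mathcal F}}
\def\cJ{{\mathcal J}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cL{{\mathcal L}}
\def\cT{{\mathcal T}}
\def\cR{{\mathcal R}}
\def\nM{\nabla_{\!M}}

\begin{document}

\title[Critical exponent for blowup at zeros of the potential]{The critical exponent for blowup\\ at zero points of the potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the sharp range of $p$ in which nonnegative solutions of $u_t=\Delta u+V(x)f(u)$, with $f(u)\sim u^p$, cannot blow up at interior zeros of the potential $V\ge0$. If $V^{1/\sigma}$ is Lipschitz and $(n-2)p<n+2+2\sigma$, such blowup never occurs for the Cauchy or the Dirichlet problem. We assume no monotonicity in time, no symmetry and nothing on the shape of the zero set, and $p$ may be Sobolev supercritical. For every other $p$, including the limiting one, we construct a counterexample. In particular, the critical exponent for $C^2$ potentials is $(n+6)/(n-2)$. The main tool is a local a priori estimate, valid for all $p>1$, which we derive from an obstacle problem whose obstacle is the solution itself.
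\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the location of the singularities of nonnegative solutions of
\begin{equation}\label{e1}
u_t=\Delta u+V(x)f(u),\quad 0<t<T,\ x\in\Omega,
\end{equation}
where $V\ge 0$ and $f(u)$ behaves like $u^p$ for large $u$. No heat is produced at a point where $V$ vanishes, and one asks whether the solution can still blow up there. It can when $p$ is large \cite{FT00,GS11}. The results in the opposite direction \cite{GLS10,GS11,GLS13,GS18} require the solution to be radial or nondecreasing in time. They are reviewed in Remark~1.2.

We have two aims:
\smallskip

(i) to find the exact range of $p$ in which no solution blows up at a zero of $V$;
\smallskip

(ii) to bound the concentration of solutions at small scales, for all $p>1$ and however degenerate $V$ may be. This bound is the main step towards (i).
\smallskip

Our standing assumptions are that $T<\infty$ and
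\begin{align}
&\hbox{$\Omega\subset\R^n$ is a domain, $n\ge 1$,}\label{hyp0}\\
&\hbox{$f\in C^1([0,\infty))$ and $f\ge 0$,}\label{hyp1}\\
&\hbox{$f'(s)=ps^{p-1}\bigl(1+O(s^{-\eps_0})\bigr)$ as $s\to\infty$, for some $p>1$ and $\eps_0\in(0,1)$,}\label{hyp2}\\
&\hbox{$V$ is nonnegative, bounded and H\"older continuous on $\overline\Omega$.}\label{hyp3}
\end{align}
Typical nonlinearities are $u^p$ and $(1+u)^p$. We write
$$p_S(\sigma)=\frac{n+2+2\sigma}{(n-2)_+},\qquad p_S=p_S(0),\qquad \alpha=\frac1{p-1},\qquad F(s)=\int_0^sf .$$
In the {\it Cauchy problem} $\Omega=\R^n$. In the {\it Dirichlet problem} $\Omega$ is bounded and smooth, and $u=0$ on $\partial\Omega$. In both cases $u$ is bounded on $(0,T')\times\Omega$ for each $T'<T$. We call $x_0$ a blowup point if $u$ is unbounded in every neighborhood of $(T,x_0)$.

Boundary conditions enter our arguments only through a rough bound. We say that $u$ has {\it moderate growth} near $x_0\in\Omega$ if there are a ball $B\subset\subset\Omega$ centered at $x_0$ and constants $C,K>0$ such that
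\begin{equation}\label{moderate}
\int_{T/2}^t\int_B\bigl(u_t^2+|\nabla u|^2\bigr)\le C(T-t)^{-K},\quad T/2<t<T.
\end{equation}
The exponent $K$ is arbitrary. All solutions of the Cauchy and Dirichlet problems have this property (Lemma~\ref{lemGrowth}). The first main result is the following.

\begin{thm}\label{th1}
Let $\sigma>0$.

(i) Assume \eqref{hyp0}-\eqref{hyp3} and $p<p_S(\sigma)$. Let $x_0\in\Omega$ satisfy
\begin{equation}\label{HypV}
\hbox{$V(x_0)=0$ and $V^{1/\sigma}$ is Lipschitz continuous near $x_0$.}
\end{equation}
Let $u$ be a nonnegative classical solution of the Cauchy or Dirichlet problem or, more generally, a nonnegative classical solution of \eqref{e1} with moderate growth near $x_0$. Then $u$ does not blow up at $x_0$.

(ii) Let $n\ge3$, $p\ge p_S(\sigma)$, $f(u)=u^p$ and $\Omega=B_1$. There exist a potential satisfying \eqref{hyp3} and \eqref{HypV} with $x_0=0$, and a nonnegative solution of the Dirichlet problem, which blows up in finite time at $x_0$.
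\end{thm}

Condition \eqref{HypV} holds for $V=|x-x_0|^\sigma$, and for $V={\rm dist}(\cdot,Z)^\sigma$ where $Z$ is any closed set containing $x_0$. It also holds at every interior zero of a nonnegative function of class $C^{1,\sigma-1}$, $1<\sigma\le2$. Indeed, Taylor's formula gives $0\le V-l|\nabla V|+Cl^\sigma$ near $x_0$ for small $l>0$, hence $|\nabla V|\le CV^{1-1/\sigma}$. The potential in (ii) is explicit (see Proposition~\ref{propEx}). It is Lipschitz if $p\ge p_S(1)$ and of class $C^2$ if $p\ge p_S(2)$. Therefore, for the Dirichlet problem:
\begin{quote}
{\it Blowup at interior zeros is impossible for all $C^2$ potentials if and only if $(n-2)p<n+6$, and for all Lipschitz potentials if and only if $(n-2)p<n+4$.}
\end{quote}

The second main result is the estimate on which Theorem~\ref{th1}(i) rests. It requires no upper bound on $p$ and no assumption on the zeros of $V$.

\begin{thm}\label{th2}
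Assume \eqref{hyp0}-\eqref{hyp3}, and let $u$ be a nonnegative classical solution of \eqref{e1} with moderate growth near $x_0\in\Omega$. Let
$$b>\max\Bigl(\frac1{p-1},\frac{n-2}4\Bigr).$$
Then there exist $C,r_0>0$ such that
\begin{equation}\label{Morrey}
\sup_{t_1-4r^2\le t\le t_1-r^2}\int_{B_r(x_1)}u^2(t,x)\,dx+\int_{t_1-4r^2}^{t_1-r^2}\int_{B_r(x_1)}|\nabla u|^2\le Cr^{n-4b}
\end{equation}
whenever $0<r<r_0$, $|x_1-x_0|<r_0$ and $T-r_0<t_1<T$.
\end{thm}

\smallskip\noindent
{\bf Remark 1.1.} {\it
(a) Neither lower bound on $b$ can be decreased. For $1/(p-1)$, consider spatially constant solutions with $V\equiv1$. If $p>p_S$, the solution in Proposition~\ref{propEx} violates \eqref{Morrey} for each $b<(n-2)/4$, since otherwise the argument of Section~4 would show that it does not blow up at the origin.

(b) Without boundary conditions, some restriction on the growth is necessary. The function $(T-t)^{-n/2}\exp\bigl(|x|^2/(4(T-t))\bigr)$ solves \eqref{e1} with $V\equiv0$ and blows up everywhere.

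(c) Let $\Omega$ be bounded and suppose, as in \cite{GS18}, that the component of $\{V=0\}$ containing $x_0$ stays away from $\partial\Omega$. Then \eqref{moderate} is automatic if $p<p_S$, or if $\Omega$, $u$ and $V$ are radial. Indeed, $x_0$ lies in a subdomain on whose boundary $V>0$. Near this boundary $u\le C(T-t)^{-\alpha}$, by the local estimates of \cite{PQS07,Q21} (cf.\ \cite[Theorem~A, Remark~1.1(c), Lemma~4.1]{GS18}). Thus Lemma~\ref{lemGrowth}(b) applies.

(d) Theorem~\ref{th1}(i) does not cover zeros on $\partial\Omega$, or potentials which are merely H\"older continuous.}

\smallskip\noindent
{\bf Remark 1.2.} {\it The earlier results closest to Theorem~\ref{th1} are the following.

(a) For radial solutions in a ball with $f(u)=u^p$, $V=|x|^\sigma$ and $n\ge3$, Guo, Lin and Shimojo \cite{GLS10} excluded blowup at the origin when $p<1+2\sigma/(n-1)$.

(b) For solutions with $u_t\ge0$, blowup at zeros of $V$ was excluded in \cite{GS11} for the Dirichlet problem with $f(u)=u^p$, and in \cite{GLS13} for $f(u)=(1+u)^p$ or $e^u$ when the blowup set is compact. Guo and Souplet \cite{GS18} obtained a local theorem for H\"older potentials and convex $f\sim u^p$. They assume $u_t\ge0$, the condition on the zero set recalled in Remark~1.1(c), and either $p<p_S$ or radial symmetry, and they ask what happens without the condition on the zero set. For the Cauchy and Dirichlet problems, under \eqref{hyp2} and \eqref{HypV}, Theorem~\ref{th1} removes all three assumptions for $p<p_S(\sigma)$.

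(c) For $V=|x|^\sigma$ and $p>p_S(\sigma)$, solutions blowing up at the origin were found in \cite{FT00} (self-similar solutions, with an upper bound on $p$ in high dimensions), in \cite{GS11} (in a ball of $\R^3$) and in \cite{MS21} (above a Joseph--Lundgren exponent). We know of no earlier example at $p=p_S(\sigma)$.

(d) The exponent $p_S(\sigma)$ is also critical for the existence of positive entire solutions of $u_t-\Delta u=|x|^\sigma u^p$. After partial results (see \cite{Ph17}), this was recently proved by Y.~Guo, Wang and Yuan \cite{GWY}, by means of Pohozaev identities for this homogeneous weight. We do not use these Liouville theorems.}

\medskip

We now describe the difficulties and the method. The proofs in \cite{GS11,GLS13,GS18} establish the type~I estimate $u\le C(T-t)^{-\alpha}$, by showing that the function $u_t-\eps f(u)$ of Friedman and McLeod \cite{FM85} is nonnegative. For general solutions this function has no sign. Moreover, for $p>p_S$ the type~I estimate can fail even when $V\equiv1$ \cite{DMWZ,QS26}, and the Liouville theorems of \cite{MZ98,Q21} are false. Finally, the weighted energy of Giga and Kohn \cite{GK87} is almost monotone only at scales where $V$ is nearly constant or nearly homogeneous.

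Our starting point is a different Lyapunov functional. Consider the Dirichlet problem, let $E$ be the usual energy, and let $w(t)$ minimize $E$ among the functions lying below $u(t)$. Formally,
$$\frac d{dt}\bigl[E(u)-E(w)\bigr]=-\int_{\{w<u\}}u_t^2\le-\int_\Omega(u_t)_-^2 .$$
Unlike $E(u)$, the bracket is nonnegative. So the negative part of $u_t$ is square integrable up to time $T$. Under the scaling $u\mapsto\lambda^{(2+\sigma)\alpha}u(\lambda^2t,\lambda x)$, this space-time integral is multiplied by $\lambda^{2(2+\sigma)\alpha+2-n}$, and the exponent is positive exactly when $p<p_S(\sigma)$. Heuristically, every solution is then almost monotone at small scales near a zero of $V$.

To exploit this, we build the Friedman--McLeod function into the functional. The maximum principle is replaced by an inequality of Picone type, together with a second variation argument in the spirit of the estimates for stable solutions in \cite{CR75}. Neither involves the size or the derivatives of $V$. Varying the radius of the ball in which we minimize then controls the boundary flux. This gives Theorem~\ref{th2}, which shows that $u$ is small, in the natural scaling, at some scale where $V$ is already nearly constant. From that scale on, the weighted energy can be used.

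Section~2 contains the differential inequality for the obstacle problem, and Theorem~\ref{th2} is deduced from it in Section~3. Assertion (i) of Theorem~\ref{th1} is proved in Section~4, and assertion (ii) in Section~5.

\section{A differential inequality for an obstacle problem}

In this section we fix $q>1$, $b_1\ge b>1/(q-1)$, $\Lambda\ge1$, $M_0\ge1$ and $t_0<t_1\le t_0+1$, and we set
$$\tau=t_1-t,\qquad \eta=b(q-1)-1>0 .$$
We consider a function $u\ge1$, with $u,\nabla u,D^2u,u_t,\nabla u_t$ continuous on $[t_0,t_1]\times\overline{B_1}$, such that
\begin{equation}\label{e2}
u_t=\Delta u+V(x)\tilde f(u)+k(t,x),\qquad |k|\le k_0 .
\end{equation}
Here $V\ge0$ is continuous, $\tilde f:\R\to[0,\infty)$ is locally Lipschitz and vanishes on $(-\infty,0]$, and $s^{-q}\tilde f(s)$ is nondecreasing on $(0,\infty)$.

Fix $\beta\in C^2(\R^n)$ with $b\le\beta\le b_1$, $\beta=b$ in $B_{1/4}$ and $\beta=b_1$ outside $B_{1/3}$. Put
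$$\nu=\Lambda/\tau,\qquad M(t,x)=M_0\tau^{-\beta(x)},\qquad a=\Delta M/M,\qquad \nM v=M\nabla(v/M).$$
We assume that
\begin{equation}\label{slow}
\frac{|\nabla M|^2}{M^2}+|a|\le\frac{\min(1,\eta)}{2(q+1)\tau}.
\end{equation}
The left-hand side is $O(1+\log^2\tau)$, so this holds if $t_1-t_0$ is small in terms of $q$ and $\beta$. For $R\in[1/2,1]$ we have $\nabla M=0$ near $\partial B_R$, and integration by parts gives
\begin{equation}\label{ground}
\int_{B_R}\nabla v\cdot\nabla\phi=\int_{B_R}\bigl(\nM v\cdot\nM\phi-av\phi\bigr),\qquad v,\phi\in H^1(B_R).
\end{equation}

Let $\gamma(z)=z_+^q$ for $z\le1$ and $\gamma(z)=1+q(z-1)$ for $z\ge1$. Omitting the variables $(t,x)$, we define
$$g(s)=\nu M\gamma(s/M),\qquad h(s)=V\tilde f(s)-g(s),\qquad G(s)=\int_0^sg,\qquad H(s)=\int_0^sh .$$
The function $g$ is convex and $C^1$ in $s$, and $\nM(g(v))=g'(v)\nM v$. For $s\ge0$,
\begin{equation}\label{propg}
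g(s)\le sg'(s)\le qg(s),\qquad g(s)\le q\nu s,\qquad g(s)\le\nu M^{1-q}s^q\le\Lambda s^q .
\end{equation}
In particular,
\begin{equation}\label{proph}
\hbox{$h(s)/s^q$ and $h(s)/g(s)$ are nondecreasing on $(0,\infty)$.}
\end{equation}
Our Friedman--McLeod function is
$$J=\Delta u+h(u)=u_t-g(u)-k .$$

For $0\le\psi\in H^1_0(B_1)$, let $\Theta(t,\psi)$ be the energy saved by lowering $u$ to $u-\psi$:
\begin{equation}\label{Theta}
\begin{aligned}
\Theta(t,\psi)&=\int\Bigl(\tfrac12|\nabla u|^2-\tfrac12|\nabla(u-\psi)|^2-H(u)+H(u-\psi)\Bigr)\\
&=\int\Bigl(-J\psi-\tfrac12|\nabla\psi|^2+H(u-\psi)-H(u)+h(u)\psi\Bigr).
\end{aligned}
\end{equation}
For $t\in[t_0,t_1)$ and $R\in[1/2,1]$ we set
$$\cF(t,R)=\sup_{0\le\psi\in H^1_0(B_R)}\Theta(t,\psi),\qquad \cJ(t,R)=\int_{B_R}J_-^2,\qquad Y(t,R)=\nu\int_{B_R}(u-M/2)_+^2 ,$$
where $J_-=\max(-J,0)$. Replacing $\psi$ by $\min(\psi,u)$ does not decrease $\Theta$, and $H(u-\psi)-H(u)\le G(u)$. By the direct method, the supremum is therefore attained at some $\psi\le u$, and
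\begin{equation}\label{boundF}
0\le\cF(t,R)\le\int_{B_1}\Bigl(\tfrac12|\nabla u|^2+G(u)\Bigr).
\end{equation}
The maximizers are bounded in $H^1_0(B_1)$, so $\cF$ is locally Lipschitz in $t$, uniformly in $R$. It is clearly nondecreasing in $R$. Finally we introduce the energy scale
$$\cE(t)=m^2\nu^{1-n/2},\qquad\hbox{where } m=M_0\tau^{-b}\le M .$$

\begin{pro}\label{prop1}
Let $C_0=2q(1+\eta)$. There exist $C_1,\mu_0>0$, depending only on $n,q,b,\Lambda,k_0$, such that
\begin{equation}\label{mainineq}
\cF_t+\frac14\cJ\le L\cF_R+\frac1L\cJ_R+\frac{C_0}\tau Y+\frac{C_1}\tau\,\cF\min\bigl\{1,(\cF/\cE)^{\mu_0}\bigr\}+C_1
\end{equation}
for all $L\ge1$, at each point of $(t_0,t_1)\times(1/2,1)$ where the partial derivatives $\cF_t$ and $\cF_R$ exist.
\end{pro}

The proof uses two lemmas. The first one tests the definition of $\cF$ with explicit competitors.

\begin{lem}\label{lem1}
There exist $\delta_0\in(0,1/q)$ and $c,C>0$, depending only on $q$, with the following property. Let $\theta\in H^1_0(B_R)$ satisfy $0\le\theta\le q$ and
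$$u\nabla\theta=\varkappa\,\theta\,\nM u+\Xi,$$
where $\varkappa$ is measurable with values in $[0,q-1]$. For $0<\delta\le\delta_0$, put $\Gamma=u\bigl(1-(1-\delta\theta)^{q+1}\bigr)/(q+1)$. Then
\begin{equation}\label{stab}
c\delta^2\int\theta^2|\nM u|^2\le\cF(t,R)+\int J\Gamma+C\delta^2\int\bigl(|\Xi|^2+\nu\theta^2u^2\bigr).
\end{equation}
\end{lem}

{\it Proof.} Let $\xi=1-\delta\theta$ and $v=\xi u$. By \eqref{proph},
$$H(u)-H(v)\le h(u)u^{-q}\int_v^us^q\,ds=h(u)\Gamma=(J-\Delta u)\Gamma .$$
Since $\Gamma\in H^1_0(B_R)$, we may integrate by parts and use \eqref{ground} to obtain
$$\cF\ge\Theta(t,u-v)\ge\int\Bigl(Q-J\Gamma+a\bigl[u\Gamma-\tfrac12(u^2-v^2)\bigr]\Bigr),$$
where $Q=\frac12|\nM u|^2-\frac12|\nM v|^2-\nM u\cdot\nM\Gamma$. The square bracket is bounded in absolute value by $C\delta^2\theta^2u^2$, and $|a|\le\nu$. Using $\nM(\xi u)=\xi\nM u+u\nabla\xi$ and completing the square, we find
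$$Q=q|\nM u|^2\int_\xi^1(s^q-s^{2q-1})\,ds-\frac12\bigl|u\nabla\xi+(\xi-\xi^q)\nM u\bigr|^2 .$$
The first term equals $\frac12q(q-1)(1+O(\delta))\delta^2\theta^2|\nM u|^2$. Both $\xi-\xi^q$ and $\delta\varkappa\theta$ lie in $[0,(q-1)\delta\theta]$, so
$$\bigl|u\nabla\xi+(\xi-\xi^q)\nM u\bigr|\le(q-1)\delta\theta|\nM u|+\delta|\Xi| .$$
As $q(q-1)>(q-1)^2$, Young's inequality gives $Q\ge c\delta^2\theta^2|\nM u|^2-C\delta^2|\Xi|^2$ for small $\delta$. \qed

\medskip

Now fix a point $(t,R)$ as in Proposition~\ref{prop1} and a maximizer $\psi\le u$. Integrals are over $B_R$ unless otherwise indicated. We set
$$w=u-\psi,\qquad A=\{\psi>0\},\qquad\rho=\frac{g(w)}{g(u)}\in[0,1],\qquad\varphi=\frac{g(u)}\nu(1-\rho^2),$$
$$\cG=\int\bigl(G(u)-G(w)\bigr),\qquad\Pi=\int\frac{g(u)^2}{g'(u)}|\nabla\rho|^2,$$
$$\cD=\int_AJ^2+\Pi+\nu\cG,\qquad\cT=-\nu\int J\varphi .$$
Since $u\ge1$, we have $\rho\in H^1(B_R)$. The convexity of $g$ and \eqref{propg} give
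\begin{equation}\label{elem}
u(1-\rho)\le q\psi,\qquad g(u)\psi\le(q+1)\bigl(G(u)-G(w)\bigr).
\end{equation}
Recall that any $\phi\in H^1(B_R)$ with $|\phi|\le C\psi$ belongs to $H^1_0(B_R)$. This applies to $\varphi$.

\begin{lem}\label{lem2}
With $c_*=\min\bigl(1/4,\eta/(2\Lambda)\bigr)$ we have, for all $L\ge1$,
$$\cF_t+\frac14\cJ\le L\cF_R+\frac1L\cJ_R+\frac{C_0}\tau Y+\cT-c_*\cD+C(n)k_0^2 .$$
\end{lem}

{\it Proof.} For $\phi\in H^1(B_R)$, put
$$\cL_v(\phi)=\int\bigl(\nabla v\cdot\nabla\phi-h(v)\phi\bigr),\qquad\cL=\cL_u-\cL_w .$$
The function $\cF(\cdot,R)-\Theta(\cdot,\psi)$ has a minimum at $t$. Hence
\begin{equation}\label{envelope}
\cF_t=\cL(u_t)+\int\bigl(G_t(u)-G_t(w)\bigr),
\end{equation}
where $G_t$ is the derivative with respect to the explicit time variable. With $z=s/M$, we have $\tau g_t=\nu M[(1+\beta)\gamma(z)-\beta z\gamma'(z)]$. This is at most $-\eta g$ for $s\le M$, and at most $g$ for $s\ge M$. Moreover $G(u)\le q\nu u^2/2\le2q\nu(u-M/2)^2$ where $u\ge M$. Therefore
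\begin{equation}\label{Gt}
\int\bigl(G_t(u)-G_t(w)\bigr)\le-\frac\eta\tau\cG+\frac{C_0}\tau Y .
\end{equation}

{\bf Step 1.} {\it Variations of $\psi$ and of the radius.}
If $|\phi|\le C\psi$, then $\psi+s\phi$ is admissible for small $s$ of either sign. Thus
\begin{equation}\label{EL}
\cL_w(\phi)=0\quad\hbox{and}\quad\cL(\phi)=-\int J\phi,\qquad\hbox{if $\phi\in H^1(B_R)$ and $|\phi|\le C\psi$.}
\end{equation}
Let now $0\le\zeta\in H^1(B_R)$. We claim that
\begin{equation}\label{twosided}
\cL(\zeta)\le-\int_AJ\zeta,\qquad-\cL(\zeta)\le\int J\zeta+L\cF_R+\frac1{2L}\int_{\partial B_R}\zeta^2 .
\end{equation}
Applying \eqref{EL} to $\zeta_j=\min(\zeta,j\psi)$, we get
$$\int_{\{\zeta<j\psi\}}\nabla\psi\cdot\nabla\zeta-\int\bigl(h(u)-h(w)\bigr)\zeta_j\le-\int J\zeta_j .$$
Almost everywhere outside $A$ we have $\nabla\psi=0$ and $u=w$. Letting $j\to\infty$ yields the first inequality.

For the second one we may assume, by density, that $0\le\zeta\in C^1(\R^n)$. For small $s>0$, the function $\psi+\zeta\min\{s,(R+s-|x|)_+\}$ is admissible for $\cF(t,R+s)$. Insert it into the second line of \eqref{Theta} and integrate separately over $B_R$ and $B_{R+s}\setminus B_R$. This gives
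$$\cF(t,R+s)\ge\cF(t,R)-s\Bigl(\int J\zeta+\cL(\zeta)\Bigr)-\frac s2\int_{\partial B_R}\zeta^2+o(s).$$
Dividing by $s$, letting $s\to0$ and replacing $\zeta$ by $\zeta/L$, we obtain the claim.

\smallskip
{\bf Step 2.} {\it A Picone-type inequality.}
Let $\pi=g(w)^2/g(u)=\rho^2g(u)$. Since $0\le g(w)-\pi\le C\psi$, it follows from \eqref{EL} that $\cL(\pi)=\cL_u(\pi)-\cL_w(g(w))$. By \eqref{proph}, $h(u)\pi\ge h(w)g(w)$. Using \eqref{ground}, we deduce that
$$\cL(\pi)\le-\int\bigl(g'(w)|\nM w|^2-\nM u\cdot\nM\pi\bigr)+\int a\,g(w)(w-\rho u).$$
We have
$$\nM\pi=2\rho g'(w)\nM w-\rho^2g'(u)\nM u,\qquad g(u)\nabla\rho=g'(w)\nM w-\rho g'(u)\nM u,$$
and consequently
$$g'(w)|\nM w|^2-\nM u\cdot\nM\pi=\frac{g(u)^2}{g'(u)}|\nabla\rho|^2+g'(w)\Bigl(1-\frac{g'(w)}{g'(u)}\Bigr)|\nM w|^2 .$$
The last term is nonnegative by convexity. Also, by \eqref{elem},
$$g(w)|w-\rho u|\le(q+1)g(w)\psi\le(q+1)\bigl(G(u)-G(w)\bigr).$$
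In view of \eqref{slow}, we conclude that
\begin{equation}\label{Picone}
\cL(\pi)\le-\Pi+\fr\eta{2\tau}\cG .
\end{equation}

{\bf Step 3.} {\it Conclusion.}
Let $\phi=u_t-\pi=J+\nu\varphi+k$, so that $\phi_-\le J_-+k_0$. We apply the first inequality of \eqref{twosided} to $\phi_+$ and the second one to $\phi_-$. Since $\cJ_R=\int_{\partial B_R}J_-^2$, we get
$$\cL(\phi)\le-\int_AJ\phi+\int_{B_R\setminus A}J\phi_-+L\cF_R+\frac1L\cJ_R+C(n)k_0^2 .$$
In $A$ we have $-J\phi\le-\frac12J^2-\nu J\varphi+k_0^2$. Outside $A$ we have $\varphi=0$, hence $|\phi-J|\le k_0$ and $J\phi_-\le-\frac12J_-^2+k_0^2$. The two integrals thus add up to at most
$$-\frac14\cJ-\frac14\int_AJ^2+\cT+C(n)k_0^2 .$$
Since $\cL(u_t)=\cL(\phi)+\cL(\pi)$, the lemma follows from \eqref{envelope}, \eqref{Gt} and \eqref{Picone}. \qed

\medskip

{\it Proof of Proposition~\ref{prop1}.}
By Lemma~\ref{lem2}, it suffices to estimate $\cT$ when $\cT>c_*\cD$. By \eqref{elem}, $\nu\int u\varphi\le C\cG$. By \eqref{propg}, $\varphi\le qu$ and $\varphi\le m^{1-q}u^q$. With $r=1+1/q<2$, it follows that
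\begin{equation}\label{Lr}
\nu\int\varphi^2+\nu m^{2-r}\int\varphi^r\le C\cG,\qquad\hbox{hence}\qquad\nu\int|J|\varphi\le C\cD .
\end{equation}

We apply Lemma~\ref{lem1} with $\theta=\varphi/u$ and
$$\varkappa=\frac{ug'(u)}{g(u)}-1,\qquad\Xi=-\frac{2\rho\,g(u)}\nu\nabla\rho .$$
Since $g'\le q\nu$, we have $\nu\int|\Xi|^2\le4q\Pi$. Moreover $|\Gamma-\delta\varphi|\le C\delta^2\varphi$ and, by \eqref{slow},
$$|\nabla\varphi|\le q\theta|\nM u|+|\Xi|+\nu^{1/2}\varphi .$$
Multiplying \eqref{stab} by $\nu/\delta$ and using \eqref{Lr}, we obtain
$$\cT+c\delta\nu\int|\nabla\varphi|^2\le\frac{\nu\cF}\delta+C\delta\cD,\qquad0<\delta\le\delta_0,$$
with $c,C$ independent of $\delta$. Fix $\delta$ such that $C\delta\le c_*/2$. As $\cT>c_*\cD$, we get
\begin{equation}\label{DF}
\cD\le C\nu\cF,\qquad\int|\nabla\varphi|^2\le C\cF .
\end{equation}
In particular $\cT\le C\nu\cF$, by \eqref{Lr}.

To improve on this when $\cF<\cE$, extend $\varphi$ by zero and let $\hat\varphi(y)=m^{-1}\varphi(\nu^{-1/2}y)$. By \eqref{Lr} and \eqref{DF},
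$$\int_{\R^n}\bigl(|\nabla\hat\varphi|^2+\hat\varphi^{\,r}\bigr)\le C\cF/\cE .$$
The Gagliardo--Nirenberg inequality gives $\|\hat\varphi\|_2\le C\|\nabla\hat\varphi\|_2^\vartheta\|\hat\varphi\|_r^{1-\vartheta}$ for some $\vartheta\in(0,1)$. Define $\mu_0>0$ by $1+2\mu_0=\vartheta+2(1-\vartheta)/r$. Then $\nu\int\varphi^2=\cE\|\hat\varphi\|_2^2\le C\cF(\cF/\cE)^{2\mu_0}$, so that
$$\cT\le\cD^{1/2}\,\nu\|\varphi\|_2\le C\nu\cF(\cF/\cE)^{\mu_0}.$$
Since $\nu=\Lambda/\tau$, this proves \eqref{mainineq}. \qed

\section{Proof of Theorem~\ref{th2}}

We average \eqref{mainineq} with respect to $R$. The quantity $\cF$ is then estimated forward in time, and $Y$ backward from $t_1$. A continuity argument in $M_0$ closes the two estimates.

\smallskip
{\bf Step 1.} {\it Choice of the parameters.}
After a translation and a parabolic dilation, which multiplies $V$ by a constant, we may assume that $x_0=0$ and that \eqref{moderate} holds with $B=B_1$. We replace $u$ by $u+1$ and fix $q\in(1+1/b,p)$. By \eqref{hyp2}, $s^{-q}f(s-1)$ is nondecreasing on some interval $[s_0,\infty)$ with $s_0>1$. Let $\tilde f(s)=f(s-1)$ for $s\ge s_0$, and $\tilde f(s)=f(s_0-1)(s_+/s_0)^q$ otherwise. Then $u$ satisfies \eqref{e2} on $(0,T)\times\overline{B_1}$ for some $k_0$. The continuity of $\nabla u_t$ follows from interior estimates for the difference quotients of $u$ in time.

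By \eqref{moderate} and the Sobolev inequality in dimension $n+1$, after enlarging $K$,
$$\int_{T/2}^t\int_{B_1}\bigl(u_t^2+|\nabla u|^2+u^{2+2/n}\bigr)\le C(T-t)^{-K}.$$
Decomposing dyadically in $\tau=t_1-t\le T-t$, we deduce that
\begin{equation}\label{rough}
\int_{T/2}^{t_1}\tau^{K+1}\int_{B_1}\bigl(u_t^2+|\nabla u|^2+u^{2+2/n}\bigr)\le C\quad\hbox{for all $t_1\in(T/2,T)$.}
\end{equation}
With $c_0=2^{1-q}$, we choose
$$b_1=\max\bigl(b,n(K+3)/2\bigr),\qquad\Lambda=\max\bigl(32C_0/c_0^2,\ (b_1+2k_0)/c_0\bigr).$$
This is legitimate because $C_0$ does not depend on $\Lambda$. The constants $C_1,\mu_0$ are now fixed, and we put
$$\kappa=2b+1-n/2>0,\qquad\mu=\min(\kappa/2,1/4),\qquad z_*=C_1/\mu .$$
Finally, we fix $t_0\in(T/2,T)$ so close to $T$ that \eqref{slow} holds for $\tau\le T-t_0$, and
$$(z_*+1)(T-t_0)^\mu\le\frac12,\qquad\int_0^{T-t_0}8\tau^{-2\mu}\,d\tau\le\frac18 .$$
In Steps 2 and 3, all constants are independent of $t_1\in(t_0,T)$ and of $M_0\ge1$.

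\smallskip
{\bf Step 2.} {\it Averaging over the radius.}
Let $l=\tau^\mu$ and $z=(R-1/2)/l$, and write $\overline X(t)=\int_{1/2}^1e^{-z}X(t,R)\,dR$. If $X\ge0$ is nondecreasing in $R$, then
\begin{equation}\label{avg}
\int_{1/2}^1e^{-z}X_R\,dR\le\frac{\overline X}l+e^{-1/(2l)}X(t,1),\qquad\frac l2X(t,1/2)\le\overline X\le lX(t,1).
\end{equation}
We multiply \eqref{mainineq}, with $L=8/l$, by $e^{-z}$ and integrate in $R$. Since $\partial_te^{-z}=-\mu ze^{-z}/\tau$, the derivative of the weight absorbs the term containing the minimum in the region $z\ge z_*$. In the region $z\le z_*$, monotonicity in $R$ gives $\cF\le e^{z_*+1}\overline\cF/l$, while $l\cE\ge cM_0^2\tau^{-\mu}$. Writing $Y_0(t)=Y(t,1/2)$, we obtain for a.e.\ $t$
\begin{equation}\label{ineqFbar}
\overline\cF{}'+\frac18\overline\cJ\le8\tau^{-2\mu}\overline\cF+\frac{C_0}\tau\,lY_0+CM_0^{-2\mu_0}\tau^{\mu\mu_0-1}\overline\cF^{\,1+\mu_0}+\cR,
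\end{equation}
where
$$\cR=C_1+\frac8le^{-1/(2l)}(\cF+\cJ)(t,1)+\frac{C_0}\tau\bigl(Y(t,1)-Y_0(t)\bigr).$$
By \eqref{propg} and \eqref{boundF}, $(\cF+\cJ)(t,1)\le C\int_{B_1}(u_t^2+|\nabla u|^2+\tau^{-2}u^2)$. Since $M\ge\tau^{-b_1}$ outside $B_{1/2}$,
$$Y(t,1)-Y_0(t)\le\nu\int_{B_1\setminus B_{1/2}}u^2(2u/M)^{2/n}\le C\tau^{K+2}\int_{B_1}u^{2+2/n}.$$
Hence $\int_{t_0}^{t_1}\cR\le C$ by \eqref{rough}. Also $\overline\cF(t_0)\le C$, by \eqref{boundF} and the bound $g(s)\le\Lambda s^q$.

\smallskip
{\bf Step 3.} {\it Backward estimate and continuity argument.}
Let $v=(u-M/2)_+$. Where $v>0$ we have $g(u)\ge c_0\nu u=c_0\nu(v+M/2)$. By the choice of $\Lambda$, and since $M/\tau\ge1$, it follows that on this set
$$v_t=J+g(u)+k-\frac{\beta M}{2\tau}\ge c_0\nu v-J_- .$$
We multiply by $2l\nu v$ and integrate over $B_{1/2}$. As $l\nu$ increases with $t$, Young's inequality and \eqref{avg} give
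$$(lY_0)'\ge c_0\nu\,lY_0-\frac l{c_0}\cJ(t,1/2)\ge\frac{c_0\Lambda}\tau\,lY_0-\frac2{c_0}\overline\cJ .$$
Since $t_1<T$, the solution is bounded up to time $t_1$, so $Y_0$ vanishes near $t_1$. For the same reason, the numbers
$$S=\sup_{[t_0,t_1)}\overline\cF,\qquad Z=\int_{t_0}^{t_1}\overline\cJ$$
are finite. Integrating over $(t,t_1)$, we get
\begin{equation}\label{estY}
\sup_{[t_0,t_1)}lY_0\le\frac{2Z}{c_0},\qquad\int_{t_0}^{t_1}\frac{C_0}\tau\,lY_0\le\frac{2C_0}{c_0^2\Lambda}Z\le\frac Z{16}.
\end{equation}
Integration of \eqref{ineqFbar} now yields
$$\max(S,Z/8)\le C+S/8+Z/16+CM_0^{-2\mu_0}S^{1+\mu_0},$$
and therefore
\begin{equation}\label{boot}
S+Z\le C_2\bigl(1+M_0^{-2\mu_0}S^{1+\mu_0}\bigr).
\end{equation}

Choose $M_*\ge1$, independent of $t_1$, such that $M_*^{-2\mu_0}(3C_2)^{1+\mu_0}\le1$. For fixed $t_1$, the number $S$ is a bounded continuous function of $M_0\in[1,\infty)$. This follows from \eqref{boundF} and from the bounds $g\le\Lambda s^q$ and $|\partial g/\partial M_0|\le q\Lambda s^q$. By \eqref{boot}, we have $S\le2C_2$ for large $M_0$, and $S\ne3C_2$ for all $M_0\ge M_*$. Hence $S<3C_2$ for $M_0=M_*$, and then $Z\le2C_2$. For this value of $M_0$, \eqref{avg} and \eqref{estY} give
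\begin{equation}\label{final}
\cF(t,1/2)+Y(t,1/2)\le C\tau^{-\mu}\le C\tau^{-\kappa},\qquad t_0\le t<t_1<T .
\end{equation}

{\bf Step 4.} {\it Conclusion.}
Take $r_0$ so small that $B_{2r}(x_1)\subset B_{1/4}$ and $t_1-4r^2\ge t_0$ for all $r,x_1,t_1$ in the statement. Note that $2-2\kappa=n-4b$. For $r^2\le\tau\le4r^2$, \eqref{final} implies
\begin{equation}\label{L2}
\int_{B_{2r}(x_1)}u^2\le Cr^nM_*^2\tau^{-2b}+2Y_0/\nu\le Cr^{n-4b}.
\end{equation}
Next let $\theta\in C_c^\infty(B_{2r}(x_1))$ satisfy $0\le\theta\le1$, $\theta=1$ in $B_r(x_1)$ and $|\nabla\theta|\le C/r$. We apply Lemma~\ref{lem1} with $R=1/2$, $\delta=\delta_0$, $\varkappa=0$ and $\Xi=u\nabla\theta$. On the support of $\theta$ we have $\nM u=\nabla u$. Moreover $\Gamma=\theta_1(x)u$ with $0\le\theta_1\le\theta$, and $J\le u_t+k_0$. Thus
$$c\int_{B_r(x_1)}|\nabla u|^2\le\cF(t,1/2)+\frac12\frac d{dt}\int\theta_1u^2+\frac C{r^2}\int_{B_{2r}(x_1)}u^2 .$$
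Integrating over $(t_1-4r^2,t_1-r^2)$ and using \eqref{final} and \eqref{L2}, we obtain \eqref{Morrey}. \qed

\section{Proof of Theorem~\ref{th1}(i)}

We need three lemmas. The first one verifies \eqref{moderate} by a weighted form of Levine's concavity argument \cite{Le73}.

\begin{lem}\label{lemGrowth}
Assume \eqref{hyp0}-\eqref{hyp3}. A nonnegative classical solution of \eqref{e1} has moderate growth near $x_0\in\Omega$ in each of the following cases:

(a) it solves the Cauchy or the Dirichlet problem;

(b) there are $C,K>0$ and a domain $\Omega_0\subset\subset\Omega$ containing $x_0$ such that $u\le C(T-t)^{-K}$ in a fixed neighborhood of $\partial\Omega_0$, for $T/4<t<T$.
\end{lem}

{\it Proof.} In case (a), let $\chi=e^{-|x|}$. In case (b), take $\chi\in C_c^\infty(\Omega)$ equal to $1$ in $\Omega_0$, with $\nabla\chi$ supported in the given neighborhood. By interior estimates, $|\nabla u|$ is then bounded by a power of $T-t$ on the support of $\nabla\chi$. Fix $q\in(1,p)$ and $\eps=(q-1)/8$. For $t_0\in(T/2,T)$, put
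$$I=\int\chi^2u^2,\quad E=\int\chi^2\Bigl(\frac{|\nabla u|^2}2-VF(u)\Bigr),\quad Z=\int_{t_0}^t\!\int\chi^2u_t^2,\quad P=\int_{t_0}^t\!\int\chi^2|\nabla u|^2 .$$
We multiply \eqref{e1} by $\chi^2u_t$ and by $\chi^2u$, and use $sf(s)\ge(q+1)F(s)-C$. For any $\delta>0$ this gives
\begin{align*}
E'&\le-(1-\delta)Z'+\delta^{-1}\int|\nabla\chi|^2|\nabla u|^2,\\
I'&\ge-2(q+1)E+4\eps P'-C\int|\nabla\chi|^2u^2-C .
\end{align*}
Note that $2(q+1)=4+16\eps$. Taking $\delta$ small and enlarging $K$, we get in both cases
\begin{equation}\label{Levine}
I'\ge(4+12\eps)Z+4\eps P'-C(P+I)-C'(T-t)^{-K},
\end{equation}
where $C'$, but not $C$, may depend on $t_0$. Moreover $I\le2(T-t_0)Z+2I(t_0)$. If $T-t_0$ is small, integration of \eqref{Levine} therefore yields
\begin{equation}\label{PI}
P+I\le C(T-t_0)Z+C'(T-t)^{-K}.
\end{equation}
Fixing $t_0$ close to $T$, we conclude that $I'\ge(4+8\eps)Z-C'(T-t)^{-K}$.

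Now fix $t\in(t_0,T)$, and let $t'=(t+T)/2$ and $Z_0=C''(T-t)^{-K}$. If $C''$ is large, then $I'\ge4(1+\eps)Z$ at all times in $(t_0,t']$ at which $Z\ge Z_0$. Suppose that $Z(t)>Z_0$, and pick $t_2<t$ with $Z(t_2)=Z_0$. Then $I(t_2)\le C'Z_0$. Since $I'^2\le4IZ'$, the function $ZI^{-1-\eps}$ is nondecreasing on $[t_2,t']$, and $Z'\ge4Z^2/I$ there. Consequently $y=Z/Z_0$ satisfies $y'\ge cy^{1+\eps/(1+\eps)}$ on $[t_2,t']$. Integrating over $(t,t')$, we get $y(t)\le C'(T-t)^{-(1+\eps)/\eps}$. Together with \eqref{PI}, this proves \eqref{moderate}. \qed

\medskip

In the rest of this section, the assumptions of Theorem~\ref{th1}(i) are in force and $d=V^{1/\sigma}$. The condition $p<p_S(\sigma)$ is equivalent to $(n-2)/4<(2+\sigma)\alpha/2$. We can thus fix $b$ such that
$$\max\bigl(\alpha,(n-2)/4\bigr)<b<(2+\sigma)\alpha/2 .$$
By Lemma~\ref{lemGrowth} and Theorem~\ref{th2}, estimate \eqref{Morrey} holds. We write $b=(2+\sigma')\alpha/2$ with $0<\sigma'<\sigma$, and fix $\eps\in(0,\alpha\eps_0]$ such that
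\begin{equation}\label{eps}
\sigma'<(1-4\eps)\sigma .
\end{equation}
The second lemma is a variant of the doubling argument used in \cite{PQS07}.

\begin{lem}\label{lemDoubling}
If $x_0$ is a blowup point, then there exist $c_1>0$ and sequences $\lambda_j\to0$ and $(t_j,x_j)\to(T,x_0)$, with $t_j<T$, such that $u_j=u(t_j,x_j)$ satisfies
\begin{equation}\label{doubling}
\lambda_j^2\bigl(d(x_j)+\lambda_j\bigr)^\sigma u_j^{p-1}=1,\qquad u(t_j-c_1^2\lambda_j^2,\cdot)\ge u_j/2\ \hbox{ in $B_{c_1\lambda_j}(x_j)$.}
\end{equation}
\end{lem}

{\it Proof.} Where $u(t,x)>0$, define $\lambda=\lambda(t,x)>0$ by $\lambda^2(d(x)+\lambda)^\sigma u^{p-1}=1$, and let $Q(t,x)=[t-\lambda^2,t]\times B_\lambda(x)$. Note that $\lambda\to0$ as $u\to\infty$. Let $L$ be the Lipschitz constant of $d$ near $x_0$, and define $A>1$ by $A^{p-1}=4(2L+2)^\sigma$. For $(t',x')\in Q(t,x)$ we have $d(x)+\lambda\le(2L+2)(d(x')+\lambda/2)$. Hence $u(t',x')>Au(t,x)$ implies $\lambda(t',x')\le\lambda(t,x)/2$.

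Start from a point $(t,x)$ close to $(T,x_0)$ at which $u$ is large, and pass to such a point $(t',x')$ as long as one exists. The successive points stay in $[t-2\lambda^2,t]\times B_{2\lambda}(x)$, where $u$ is bounded, so the process stops. In this way we find $(t_j,x_j)\to(T,x_0)$ such that $u_j\to\infty$ and $u\le Au_j$ in $Q(t_j,x_j)$.

Let $\lambda_j=\lambda(t_j,x_j)$ and $v_j(s,y)=u_j^{-1}u(t_j+\lambda_j^2s,x_j+\lambda_jy)$. Then $v_j(0,0)=1$, and both $v_j$ and $\partial_sv_j-\Delta v_j$ are uniformly bounded in $[-1,0]\times B_1$. The conclusion follows from interior H\"older estimates. \qed

\medskip

The third lemma propagates the smallness provided by \eqref{Morrey} to all smaller scales. It uses the weighted energy of \cite{GK87}, as in the regularity criteria of \cite{GK89,CDZ07}.

\begin{lem}\label{lemSmall}
Let $(t_j,x_j)\to(T,x_0)$, with $t_j<T$ and $d_j=d(x_j)>0$. Then
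$$\sup\Bigl\{V(x_j)^{2\alpha}r^{4\alpha-n}\int_{B_r(x_j)}u^2(t_j-r^2,x)\,dx;\ 0<2r\le d_j^{1/(1-4\eps)}\Bigr\}\to0\quad\hbox{as $j\to\infty$.}$$
\end{lem}

{\it Proof.} Throughout, $j$ is large and the constants do not depend on $j$. Define $s_j\to\infty$ by $d_j=e^{-(1/2-2\eps)s_j}$, and let $V_j=V(x_j)\le1$. For $s\ge s_j$ and $|y|\le2e^{\eps s}$, we set
$$U(s,y)=N^{-1}u(t_j-e^{-s},x),\qquad x=x_j+e^{-s/2}y,\qquad N=V_j^{-\alpha}e^{\alpha s}.$$
Then
$$U_s=\Delta U-\frac y2\cdot\nabla U-\alpha U+\Phi_U(s,y,U),\qquad\Phi(s,y,U)=\frac{V(x)}{V_j}N^{-p-1}F(NU)\ge0 .$$
The partial derivative of $\Phi$ with respect to $s$ is
$$\Phi_s=\frac{N^{-p-1}}{V_j}\Bigl(\alpha V\bigl[uf(u)-(p+1)F(u)\bigr]-\frac12(x-x_j)\cdot\nabla V\,F(u)\Bigr).$$
In the region considered we have $|x-x_j|\le2e^{-\eps s}d_j$. Therefore, by \eqref{HypV},
$$|V(x)-V_j|+|x-x_j||\nabla V(x)|\le Ce^{-\eps s}V_j .$$
Since $N^{-\eps_0}\le e^{-\eps s}$, it follows from \eqref{hyp2} that
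\begin{equation}\label{Phi}
|\Phi_s|+\Bigl|U\Phi_U-2\Phi-\frac{p-1}{p+1}U^{p+1}\Bigr|\le Ce^{-\eps s}(1+U^{p+1}).
\end{equation}
Next we apply \eqref{Morrey}, with $t_1=t_j$ and $r=e^{-s/2}/2$, to the balls of a covering with bounded overlap. After summation, this gives
\begin{equation}\label{Morrey2}
\int_s^{s+1}\int_{|y|\le2e^{\eps s'}}\bigl(U^2+|\nabla U|^2\bigr)e^{-|y|^2/8}\,dy\,ds'\le C\bigl(V_j^2e^{\sigma's}\bigr)^\alpha,\qquad s\ge s_j .
\end{equation}

Let $\chi\in C_c^\infty(B_2)$ be radially nonincreasing and equal to $1$ in $B_1$. With $\omega=\chi^2(e^{-\eps s}y)e^{-|y|^2/4}$, put
$$E=\int\Bigl(\frac12|\nabla U|^2+\frac\alpha2U^2-\Phi\Bigr)\omega,\qquad I=\int U^2\omega,\qquad P=\int U^{p+1}\omega .$$
We multiply the equation by $U_s\omega$ and by $U\omega$, and use \eqref{Phi}, $\omega_s\ge0$ and $\Phi\ge0$. With $c_2=(p-1)/(p+1)$, we obtain
\begin{equation}\label{GK}
E'\le C_3e^{-\eps s}P+C\cR,\qquad I'\ge-4E+c_2P-C\cR,
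\end{equation}
where now
$$\cR(s)=e^{-\eps s}+\int_{e^{\eps s}\le|y|\le2e^{\eps s}}\bigl(U^2+|\nabla U|^2\bigr)e^{-|y|^2/4}\,dy .$$
On this annulus $e^{-|y|^2/8}\le\exp(-e^{2\eps s}/8)$, so \eqref{Morrey2} implies $\int_{s_j}^\infty\cR\to0$. Moreover, by \eqref{eps},
$$V_j^2e^{\sigma's_j}=e^{(\sigma'-(1-4\eps)\sigma)s_j}\to0 .$$
Hence \eqref{Morrey2} also provides $s_j'\in[s_j,s_j+1]$ with $E(s_j')\le o(1)$.

Let $C_4=2C_3/c_2$ and $\tilde E=E-C_4e^{-\eps s}I$. By \eqref{GK} and $I\le CP^{2/(p+1)}$,
$$\tilde E'\le4C_4e^{-\eps s}\tilde E+e^{-\eps s}(CI-C_3P)+C\cR\le4C_4e^{-\eps s}\tilde E+C\cR .$$
By Gronwall's lemma, $\tilde E\le o(1)$ uniformly on $[s_j',\infty)$. Going back to \eqref{GK}, we find $\delta_j\to0$ such that
$$I'\ge cI^{(p+1)/2}-\delta_j-C\cR\quad\hbox{on $[s_j',\infty)$.}$$
Thus $\tilde I=I-C\int_s^\infty\cR$ satisfies $\tilde I'\ge c\tilde I_+^{(p+1)/2}-\delta_j$. Since $\tilde I$ is finite for all $s\ge s_j'$, we must have $c\tilde I_+^{(p+1)/2}\le\delta_j$ on this interval. Consequently $\sup_{s\ge s_j+1}I\to0$, and the lemma follows by taking $e^{-s}=r^2$. \qed

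\medskip

{\it Proof of Theorem~\ref{th1}(i).}
Suppose that $x_0$ is a blowup point. Take the sequences of Lemma~\ref{lemDoubling}, and let $r_j=c_1\lambda_j$ and $d_j=d(x_j)\to0$. By \eqref{doubling} and \eqref{Morrey}, we have $u_j\le C\lambda_j^{-2b}$, that is, $(d_j+\lambda_j)^\sigma\ge c\lambda_j^{\sigma'}$. As $\sigma'<\sigma$, it follows that $d_j>0$ for large $j$ and, by \eqref{eps},
$$\lambda_j\le Cd_j^{\sigma/\sigma'}=o\bigl(d_j^{1/(1-4\eps)}\bigr).$$
In particular $V(x_j)\lambda_j^2u_j^{p-1}\to1$. Using \eqref{doubling} again, we get
$$V(x_j)^{2\alpha}r_j^{4\alpha-n}\int_{B_{r_j}(x_j)}u^2(t_j-r_j^2,x)\,dx\ge c\bigl(V(x_j)\lambda_j^2u_j^{p-1}\bigr)^{2\alpha}\to c>0 .$$
This contradicts Lemma~\ref{lemSmall}. \qed

\section{Blowup at zero points of the potential for $p\ge p_S(\sigma)$}

In this section $n\ge3$, $p>p_S$, $\Omega=B_1$, $f(u)=u^p$, and
\begin{equation}\label{Vex}
V(x)=|x|^{\sigma_*}\bigl(2-|x|^{1/4}\bigr),\qquad\sigma_*=\frac{(n-2)(p-1)}2-2>0 .
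\end{equation}
Thus $p=p_S(\sigma_*)$. If $p\ge p_S(\sigma)$, then $\sigma\le\sigma_*$ and $V^{1/\sigma}$ is Lipschitz. Theorem~\ref{th1}(ii) is therefore contained in the following result.

\begin{pro}\label{propEx}
Assume \eqref{Vex}, and let $\phi\in C_c^\infty(B_1)$ be radial, nonnegative and not identically zero. There exists $\lambda^*>0$ such that the solution of the Dirichlet problem with initial data $\lambda^*\phi$ blows up in finite time, and the origin is its only blowup point.
\end{pro}

We use threshold solutions, an idea which goes back to \cite{NST84}. For the pure critical power, such solutions may exist for all time \cite{GV97}. Here the factor $2-|x|^{1/4}$ prevents this, through the following quantitative form of the Pohozaev obstruction. We write $a=(n-2)/2\ge1/2$.

\begin{lem}\label{lemODE}
Let $e_0>0$ satisfy $2e_0^{p-1}\le1/8$. There exists $\delta>0$ such that any radial $v\in C^2(\overline{B_1})$ with $v\ge0$, $v=0$ on $\partial B_1$ and $\|\Delta v+Vv^p\|_2\le\delta$ satisfies $v\le e_0|x|^{-a}$.
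\end{lem}

{\it Proof.} Assume $\delta\le1$, and let $y(s)=|x|^av(x)$ with $s=\log|x|\le0$. Then $y(0)=0$, $y$ and $y'$ are $O(e^{as})$ at $-\infty$, and
\begin{equation}\label{EF}
y''-a^2y+(2-e^{s/4})y^p=h,\qquad\hbox{where}\quad\int_{-\infty}^0e^{-2s}h^2\le C\delta^2 .
\end{equation}
Put
$$W=\frac{y'^2-a^2y^2}2+(2-e^{s/4})\frac{y^{p+1}}{p+1},\qquad X=\int_{-\infty}^0e^{s/4}(y'^2+y^2).$$
Multiplying \eqref{EF} by $y'$, we get for all $\bar s\le0$
\begin{equation}\label{Poho}
W(\bar s)+\frac1{4(p+1)}\int_{-\infty}^{\bar s}e^{s/4}y^{p+1}=\int_{-\infty}^{\bar s}hy'\le C\delta e^{7\bar s/8}X^{1/2}.
\end{equation}
Now multiply \eqref{EF} by $e^{s/4}y$. Using \eqref{Poho} with $\bar s=0$, where $W\ge0$, we obtain
$$\int_{-\infty}^0e^{s/4}\Bigl(y'^2+\bigl(a^2-\tfrac1{32}\bigr)y^2\Bigr)\le2\int_{-\infty}^0e^{s/4}y^{p+1}+C\delta X^{1/2}\le C\delta X^{1/2}.$$
Hence $X\le C\delta^2$, and so $e^{s/4}y^2(s)\le C\delta^2$ for all $s\le0$.

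Suppose that $\max y>e_0$, and let $s_1$ be the largest point at which $y=e_0$. By the last inequality, $s_1\to-\infty$ as $\delta\to0$, uniformly in $v$. On $(s_1,0)$ we have $-y''+y/9\le|h|$. By the maximum principle, on this interval
$$y(s)\le e_0e^{-(s-s_1)/3}+\frac32\int_{-\infty}^0e^{-|s-s'|/3}|h(s')|\,ds'\le e_0e^{-(s-s_1)/3}+C\delta e^{s/3}.$$
In particular $y(s_1/2)\le Ce^{s_1/6}$, so $W(s_1/2)\ge-Ce^{s_1/3}$. Taking $\bar s=s_1/2$ in \eqref{Poho}, we deduce that
$$\int_{s_1}^{s_1+1}y^{p+1}\le Ce^{-s_1/4}e^{s_1/3}=Ce^{s_1/12}.$$
On the other hand, $y(s_1)=e_0$, and $y$ is bounded in $H^2(s_1,s_1+1)$ by \eqref{EF}. The last integral is therefore bounded below by a positive constant. This is a contradiction for small $\delta$. \qed

\medskip

{\it Proof of Proposition~\ref{propEx}.}
Let $u_\lambda$ be the solution with initial data $\lambda\phi$, let
$$E(v)=\int_{B_1}\Bigl(\frac12|\nabla v|^2-\frac{Vv^{p+1}}{p+1}\Bigr),$$
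and fix $m>n(p-1)/2>2$. We use two standard facts. A solution whose energy becomes negative is not global \cite{Le73}. A solution which is small enough in $L^m$ at some time is global; this follows by comparison with $u_t=\Delta u+2u^p$ (see \cite[Sections~15 and~19]{QSbook}).

\smallskip
{\bf Step 1.} {\it Global solutions decay.}
Choose $e_0$ in Lemma~\ref{lemODE} so that also $2e_0^{p-1}\le2(m-1)a^2/m^2$. Let $u=u_\lambda$ be global. Then $E(u(t))\ge0$, so $\int_0^\infty\|u_t\|_2^2<\infty$. By Lemma~\ref{lemODE}, we have $u\le e_0|x|^{-a}$ at some time. This bound persists, because $e_0|x|^{-a}$ is a stationary supersolution in $B_1\setminus\{0\}$ which tends to infinity at the origin. From then on $Vu^{p-1}\le2e_0^{p-1}|x|^{-2}$. Hardy's inequality $a^2\int|x|^{-2}\zeta^2\le\int|\nabla\zeta|^2$ gives
$$\frac1m\frac d{dt}\int u^m\le-\frac{2(m-1)}{m^2}\int|\nabla u^{m/2}|^2\le-c\int u^m .$$
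Hence $\|u(t)\|_m\to0$ as $t\to\infty$.

\smallskip
{\bf Step 2.} {\it The threshold solution blows up.}
By Step~1 and continuous dependence, the set of $\lambda>0$ for which $u_\lambda$ is global is open. By comparison it is an interval. It contains all small $\lambda$, and it is bounded because $E(\lambda\phi)<0$ for large $\lambda$. It is thus of the form $(0,\lambda^*)$, and $u=u_{\lambda^*}$ blows up at some finite time $T$.

\smallskip
{\bf Step 3.} {\it Boundedness away from the origin.}
By continuous dependence, $E(u(t))\ge0$ on $[0,T)$. Therefore $\int_0^T\|u_t\|_2^2<\infty$, and
$$\|u(t)-u(t')\|_2\le C|t-t'|^{1/2}.$$
The identity $\frac{p-1}2\|\nabla u\|_2^2=(p+1)E(u)+\int uu_t$ then gives $\int_0^T\|\nabla u\|_2^4<\infty$.

Let $t\in(T/2,T)$ and $0<r_0\le r\le1$. For each integer $i\ge0$, we can choose $t_i\in[t-2^{-i}T/4,t]$ with $\|\nabla u(t_i)\|_2\le C2^{i/4}$. We extend the radial function $u$ by zero, and compare its value at $r$ with its average over $[r,r+l]$, where $l=2^{-3i/4}$. This yields
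$$|u(t_i,r)-u(t_{i+1},r)|\le C(r_0)\bigl(l^{1/2}2^{i/4}+l^{-1/2}2^{-i/2}\bigr)\le C(r_0)2^{-i/8}.$$
Since also $u(t_0,r)\le C(r_0)$, summation gives $u(t,r)\le C(r_0)$. Hence the origin is the only blowup point. \qed

\end{document}
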